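\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}

\title{Kronecker Johnson-Lindenstrauss Embeddings via Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bamberger, Krahmer, and Ward that $\Phi D_\xi$ is a Johnson-Lindenstrauss embedding when $\Phi$ has the restricted isometry property and $\xi$ is a Kronecker product of $d$ independent Rademacher vectors. For distortion $\epsilon$ and failure probability $\eta$, we require the sparsity $(\log\frac{1}{\eta} + 2)^d$ and the restricted isometry constant $e^{-1}(1+e)^{-d}\epsilon$. The proof regards a moment of the distortion as a polynomial in the data vector and applies the polarization identity once for each Kronecker factor. It needs neither decoupling nor estimates for random chaoses, and its only probabilistic inequality is Markov's. For $d = 1$, it also yields the theorem of Krahmer and Ward with its original constants.
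\end{abstract}

\section{Introduction}

A Johnson-Lindenstrauss (JL) embedding \cite{jl} is a random linear map into a space of low dimension which, with high probability, nearly preserves the Euclidean norm of any given vector. In applications such as sketching, the map should also be cheap to apply. A common way to achieve this is to take a matrix $\Phi$ with a fast multiplication routine, for example a subsampled Hadamard matrix, and to multiply its columns by random signs.

For tensor data, Battaglino, Ballard, and Kolda \cite{bbk} suggested taking the sign vector to be a Kronecker product $\xi = \xi^{(1)} \otimes \dots \otimes \xi^{(d)}$. The signs and the Hadamard transform then act separately on the factors of an input $x^{(1)} \otimes \dots \otimes x^{(d)}$. The case $d = 2$ is a building block of the oblivious sketch of Ahle et al.~\cite{ahle}. The entries of $\xi$ are no longer independent, however, and this has made the sharp analysis of such embeddings long. In this paper, we show that it can be carried out in about a page.

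\subsection{Background and prior work}

For $d = 1$, Krahmer and Ward \cite{kw} proved that random column signs turn any matrix with the restricted isometry property (RIP) for a sparsity of order $\log(1/\eta)$ into a JL embedding with failure probability $\eta$. They sort the entries of the data vector into blocks by size, and combine the RIP with Hoeffding's inequality and a bound of Hanson-Wright type.

For general $d$, Jin, Kolda, and Ward \cite{jkw} iterated this approach and obtained an embedding dimension that scales as $(\log(1/\eta))^{2d-1}$, up to smaller logarithmic factors. For Hadamard matrices, the exponent $d+1$ was reached in \cite{ahle}. Bamberger, Krahmer, and Ward \cite{bkw} then proved that the sparsity $2(\log(1/\eta)+2)^d$ suffices for every RIP matrix, and that the exponent $d$ cannot be lowered.

Their proof\footnote{Our description and the numbering refer to the June 2021 preprint of \cite{bkw}. We have not compared it with the journal text.} treats the distortion as a Rademacher chaos of order $2d$. It rests on a decoupling theorem for such chaoses \cite{bkwhw} and on Lata{\l}a's moment estimates for Gaussian chaoses \cite{latala}. To apply them, the data array is split into $2^d$ parts according to the sizes of its entries, and the partition norms belonging to each pair of parts are estimated through two nested block decompositions. We are not aware of a simpler proof in the literature.

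\subsection{Contributions of this work}

We prove the main theorem of \cite{bkw} in full, for all $d$ and for data vectors that need not have Kronecker structure. None of the tools listed above is used, and entries are never compared by size. Instead, we observe that the symmetry of the signs alone forces the $p$-th moment of the distortion to be controlled by its values on $p^d$-sparse vectors. On those vectors, the RIP bounds the distortion for every choice of signs. The argument also gives an explicit constant, exponential in $d$, and removes the factor $2$ from the sparsity.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:prelim} proves the polarization identity and explains how it will be used, and Section~\ref{sec:proofs} gives the rest of the proof. In Section~\ref{sec:lower}, we show that the constant in our moment bound has to grow exponentially in $d$. We close with some consequences in Section~\ref{sec:conclusions}.

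\subsection{Related work}

The algebra that we use is classical. Lemma~\ref{lem:polarization} is the polarization formula of Mazur and Orlicz \cite{mo}. Lemma~\ref{lem:even} is, after a change of variables, the usual polarization estimate on the nonnegative cone of $\ell_1$. Janson \cite{janson} studies the best constants in such estimates, and related comparisons between a polynomial on the simplex and its values on a grid are used in optimization \cite{dls}. What we believe to be new is the application of this estimate to the moments of the distortion.

The idea of studying moments of Rademacher sums as functions of the squared coefficients goes back at least to Efron \cite{efron} and Eaton \cite{eaton}. For matrices with independent sign entries, Achlioptas \cite{achlioptas} and Skorski and Temperoni \cite{st} prove JL bounds by finding the data vectors with the largest moments. Treating the Kronecker factors one at a time is also a familiar device, see \cite{jkw, ahle}.

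Recently, Meller \cite{meller} obtained two-sided moment estimates for decoupled Rademacher chaoses of every order. They are again expressed by partition norms, which one would still have to bound using the RIP. The recent works \cite{bm, dhwz} concern a different model, in which the rows of the embedding are independent Kronecker products.

\subsection{Notation}

We write $[n] = \{1, \dots, n\}$ and $\bd{e}_1, \dots, \bd{e}_n$ for the standard basis of $\R^n$. Logarithms are natural. A Rademacher vector is uniformly distributed on $\{\pm 1\}^n$, and $D_\xi$ is the diagonal matrix with diagonal $\xi$. A vector is $s$-sparse if at most $s$ of its entries are nonzero. A matrix $\Phi \in \R^{m \times N}$ has the $(s, \delta)$-RIP if
\begin{equation} \label{eq:rip}
\left| \|\Phi y\|_2^2 - \|y\|_2^2 \right| \leq \delta \|y\|_2^2
\end{equation}
for every $s$-sparse $y \in \R^N$.

For $N = n_1 \cdots n_d$, we index the entries of $x \in \R^N$ by $[n_1] \times \dots \times [n_d]$, so that for $\xi = \xi^{(1)} \otimes \dots \otimes \xi^{(d)}$,
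\[
(D_\xi x)_{i_1, \dots, i_d} = \xi^{(1)}_{i_1} \cdots \xi^{(d)}_{i_d} \, x_{i_1, \dots, i_d}.
\]
The $j$-th \emph{slice} of $x$ along axis $k$ is the vector in $\R^N$ obtained from $x$ by replacing all entries with $i_k \neq j$ by zero. We call $x$ \emph{$p$-sparse along axis $k$} if at most $p$ of these slices are nonzero. A vector that is $p$-sparse along all $d$ axes is $p^d$-sparse.

\section{Main result} \label{sec:main}

\begin{definition}
A random matrix $A \in \R^{m \times N}$ has the $(\epsilon, \eta)$ distributional Johnson-Lindenstrauss property if $\mathbb{P}\left( \left| \|A x\|_2^2 - 1 \right| > \epsilon \right) \leq \eta$ for every unit vector $x \in \R^N$.
\end{definition}

From now on, $d \geq 1$, $N = n_1 \cdots n_d$, and $\xi = \xi^{(1)} \otimes \dots \otimes \xi^{(d)}$ for independent Rademacher vectors $\xi^{(k)} \in \{\pm 1\}^{n_k}$. The matrix $\Phi \in \R^{m \times N}$ is fixed, and the distortion at $x \in \R^N$ is
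\[
Z(x) := \|\Phi D_\xi x\|_2^2 - \|x\|_2^2.
\]

\begin{theorem} \label{thm:main}
Let $0 < \epsilon, \eta < 1$ and assume that $\Phi$ has the $(s^d, \delta)$-RIP with
\[
s \geq \log\frac{1}{\eta} + 2 \qquad \text{and} \qquad \delta \leq \frac{\epsilon}{e (1+e)^d}.
\]
Then $\Phi D_\xi$ has the $(\epsilon, \eta)$ distributional Johnson-Lindenstrauss property.
\end{theorem}

The $(2 s^d, \delta)$-RIP implies the $(s^d, \delta)$-RIP, so this contains Theorem 2.1 of \cite{bkw} with $C(d) = e^{-1}(1+e)^{-d}$. We derive it from the following moment bound.

\begin{theorem} \label{thm:moments}
Let $p \geq 2$ be an even integer and assume that \eqref{eq:rip} holds for every $y \in \R^N$ that is $p$-sparse along all $d$ axes. Then for all $x \in \R^N$,
\[
\left( \E |Z(x)|^p \right)^{1/p} \leq (1+e)^d \, \delta \, \|x\|_2^2.
\]
\end{theorem}

A different choice of $p$ in Theorem~\ref{thm:moments} gives a version for finite sets.

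\begin{corollary} \label{cor:finite}
Let $0 < \epsilon, \eta < 1$ and let $E \subset \R^N$ be finite and nonempty. Assume that $\Phi$ has the $(s^d, \delta)$-RIP with $s \geq \frac{14}{d} \log\frac{|E|}{\eta} + 2$ and $\delta \leq 4^{-d} \epsilon$. Then with probability at least $1 - \eta$, we have $|Z(x)| \leq \epsilon \|x\|_2^2$ for all $x \in E$.
\end{corollary}

\begin{remark}
For $d = 1$, Corollary~\ref{cor:finite} contains Theorem 3.1 of \cite{kw}, which assumes $s \geq 40 \log\frac{4|E|}{\eta}$ and $\delta \leq \frac{\epsilon}{4}$.
\end{remark}

\section{Preliminaries and proof overview} \label{sec:prelim}

Every homogeneous polynomial $Q$ of degree $p \geq 1$ on $\R^n$ (we allow $Q = 0$) can be written as
\begin{equation} \label{eq:coefficients}
Q(w) = \sum_{j_1, \dots, j_p \in [n]} c_{j_1, \dots, j_p} \, w_{j_1} \cdots w_{j_p}
\end{equation}
with coefficients that are invariant under permutations of the indices. For this, one divides the coefficient of each monomial equally among its orderings. The polarization identity recovers these coefficients from values of $Q$.

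\begin{lemma}[Polarization, \cite{mo}] \label{lem:polarization}
For all $j_1, \dots, j_p \in [n]$, not necessarily distinct,
\[
c_{j_1, \dots, j_p} = \frac{1}{p!} \sum_{T \subset [p]} (-1)^{p - |T|} \, Q\Big( \sum_{r \in T} \bd{e}_{j_r} \Big).
\]
\end{lemma}

\begin{proof}
Expanding the products in \eqref{eq:coefficients} gives
\[
Q\Big( \sum_{r \in T} \bd{e}_{j_r} \Big) = \sum_{f: [p] \to T} c_{j_{f(1)}, \dots, j_{f(p)}}.
\]
In the alternating sum over $T$, a map $f: [p] \to [p]$ therefore has the weight $\sum_{f([p]) \subset T \subset [p]} (-1)^{p - |T|}$. This is $1$ if $f$ is a permutation and $0$ otherwise. By symmetry, each of the $p!$ permutations contributes $c_{j_1, \dots, j_p}$.
\end{proof}

\subsection{Proof overview}

Consider first $d = 1$. The moment $F(x) = \E Z(x)^p$ is a homogeneous polynomial of degree $2p$ in $x$. It does not change if we reverse the sign of $x_j$, because this sign can be absorbed into $\xi_j$. Hence $F$ is a polynomial of degree $p$ in $x_1^2, \dots, x_N^2$, and each of its monomials involves at most $p$ coordinates. So $F$ is determined by its values on $p$-sparse vectors, which the RIP controls. Lemma~\ref{lem:polarization} turns this observation into a bound with a loss of $(1+e)^p$, and this loss becomes a constant when we take the $p$-th root.

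For general $d$, we can no longer reverse the sign of a single entry, but we can reverse the sign of a whole slice. We thus give each slice along one axis a scalar weight and apply the same argument to the weights. This reduces the problem to vectors with at most $p$ nonzero slices along that axis. Rescaling slices creates no new nonzero entries, so the axes can be treated one after the other.

\section{Main proofs} \label{sec:proofs}

\subsection{Lemma for even polynomials}

\begin{lemma} \label{lem:even}
Let $p \geq 1$ be an integer and let $P$ be a homogeneous polynomial of degree $2p$ on $\R^n$ that is even in each variable. If $|P(u)| \leq K \|u\|_2^{2p}$ for all $p$-sparse $u \in \R^n$, then
\[
|P(t)| \leq (1+e)^p K \|t\|_2^{2p} \qquad \text{for all } t \in \R^n.
\]
\end{lemma}

\begin{proof}
Only even powers of the variables occur in $P$, so $P(t) = Q(t_1^2, \dots, t_n^2)$ with $Q$ as in \eqref{eq:coefficients}. Each vector $w = \sum_{r \in T} \bd{e}_{j_r}$ in Lemma~\ref{lem:polarization} is nonnegative and $p$-sparse, and its entries sum to $|T|$. The assumption for $u = (\sqrt{w_1}, \dots, \sqrt{w_n})$ thus gives $|Q(w)| \leq K |T|^p$. Since $a^p / p! \leq e^a$ for $a \geq 0$, we obtain
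\[
|c_{j_1, \dots, j_p}| \leq K \sum_{T \subset [p]} \frac{|T|^p}{p!} \leq K \sum_{T \subset [p]} e^{|T|} = (1+e)^p K.
\]
Inserting this into \eqref{eq:coefficients} yields
\[
|P(t)| \leq (1+e)^p K \sum_{j_1, \dots, j_p \in [n]} t_{j_1}^2 \cdots t_{j_p}^2 = (1+e)^p K \|t\|_2^{2p}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:moments}}

Let $F(x) := \E Z(x)^p = \E |Z(x)|^p$. For each of the finitely many values of $\xi$, the distortion $Z$ is a quadratic form in $x$. So $F$ is a nonnegative homogeneous polynomial of degree $2p$. We show by induction on $k = 0, \dots, d$ that
\begin{equation} \label{eq:induction}
F(x) \leq (1+e)^{kp} \, \delta^p \, \|x\|_2^{2p} \qquad \text{if $x$ is $p$-sparse along every axis $l > k$.}
\end{equation}
For $k = d$, there is no condition on $x$, and \eqref{eq:induction} is the claim of the theorem.

Let $k = 0$. The vector $D_\xi x$ has the same support and the same norm as $x$. Hence \eqref{eq:rip} applies to it, and $|Z(x)| \leq \delta \|x\|_2^2$ for every value of $\xi$.

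Now let $k \geq 1$, assume \eqref{eq:induction} for $k - 1$, and let $x \neq 0$ be $p$-sparse along every axis $l > k$. Write the nonzero slices of $x$ along axis $k$ as $t_1 y_1, \dots, t_n y_n$ with $t_j > 0$ and unit vectors $y_j \in \R^N$. For $u \in \R^n$, define
\[
x(u) := \sum_{j = 1}^n u_j y_j \qquad \text{and} \qquad P(u) := F(x(u)).
\]
Then $x(t) = x$, and $\|x(u)\|_2 = \|u\|_2$ because the $y_j$ have disjoint supports. The polynomial $P$ is homogeneous of degree $2p$, and it satisfies the other two assumptions of Lemma~\ref{lem:even}:
\begin{itemize}
\item Reversing the sign of $u_j$ has the same effect on $D_\xi x(u)$ as reversing the sign of the entry of $\xi^{(k)}$ that belongs to the slice $y_j$. The latter preserves the distribution of $\xi$. As $\|x(u)\|_2$ does not change either, $P$ is even in $u_j$.

\item If $u$ is $p$-sparse, then $x(u)$ is $p$-sparse along axis $k$. Since $\supp x(u) \subset \supp x$, it is also $p$-sparse along every axis $l > k$. The induction hypothesis gives
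\[
0 \leq P(u) \leq (1+e)^{(k-1)p} \, \delta^p \, \|u\|_2^{2p}.
\]
\end{itemize}
By Lemma~\ref{lem:even}, $F(x) = P(t) \leq (1+e)^{kp} \delta^p \|t\|_2^{2p}$. Since $\|t\|_2 = \|x\|_2$, this is \eqref{eq:induction}. \qed

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be the smallest even integer with $p \geq \log\frac{1}{\eta}$. Then $2 \leq p \leq s$, so the $(s^d, \delta)$-RIP implies the assumption of Theorem~\ref{thm:moments}. For a unit vector $x$, Markov's inequality gives
\[
\mathbb{P}\left( |Z(x)| > \epsilon \right) \leq \left( \frac{(1+e)^d \delta}{\epsilon} \right)^p \leq e^{-p} \leq \eta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $p$ be the smallest even integer with $p \geq \frac{14}{d} \log\frac{|E|}{\eta}$, so that again $2 \leq p \leq s$. Since $\log\frac{4}{1+e} > \frac{1}{14}$, the same argument shows that for each $x \in E$,
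\[
\mathbb{P}\left( |Z(x)| > \epsilon \|x\|_2^2 \right) \leq \left( \frac{1+e}{4} \right)^{dp} \leq e^{-dp/14} \leq \frac{\eta}{|E|}.
\]
The claim follows by a union bound.
\end{proof}

\section{Lower bounds} \label{sec:lower}

The exponent $d$ in the sparsity is optimal by Section 5 of \cite{bkw}. Here we add that the factor $(1+e)^d$ in Theorem~\ref{thm:moments} cannot be replaced by one that is subexponential in $d$.

Take $p = 2$ and $n_1 = \dots = n_d = 4$. Let $G \in \R^{4 \times 4}$ have zeros on the diagonal and ones elsewhere. Its spectral norm is $3$, so for $0 < \delta \leq 3^{-d}$ there is a matrix $\Phi$ with $\Phi^T \Phi = Id_N + \delta G^{\otimes d}$, where $Id_N$ is the identity. The principal submatrices of $G$ of size at most $2$ have spectral norm at most $1$, and so do their Kronecker products. Hence \eqref{eq:rip} holds for all vectors that are $2$-sparse along every axis. For the unit vector $x$ with all entries equal to $N^{-1/2}$, on the other hand,
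\[
Z(x) = \delta \prod_{k = 1}^d \Big( \frac{1}{2} \sum_{1 \leq i < j \leq 4} \xi^{(k)}_i \xi^{(k)}_j \Big).
\]
The $d$ factors are independent, and each has second moment $\frac{6}{4}$. Thus $(\E Z(x)^2)^{1/2} = (3/2)^{d/2} \delta$.

This example concerns the moment bound only. It does not determine the best dependence on $d$ in Theorem~\ref{thm:main}, where \eqref{eq:rip} is assumed for all $s^d$-sparse vectors.

\section{Conclusions and implications} \label{sec:conclusions}

The passage from the RIP to the JL property rests on two features of $D_\xi$. It preserves supports and norms, which starts the induction, and its distribution is invariant under reversing the sign of a slice, which gives the induction step. In this argument, the Kronecker case is the case $d = 1$ repeated $d$ times.

The applications in \cite{bkw} to subsampled bounded orthonormal matrices and to the oblivious sketch of \cite{ahle} combine the statement of the main theorem with the RIP estimate of Haviv and Regev \cite{hr}. They therefore follow from Theorem~\ref{thm:main} in the same way. Moreover, Theorem~\ref{thm:moments} needs \eqref{eq:rip} only on supports of the form $S_1 \times \dots \times S_d$ with $|S_k| \leq p$. This smaller family of supports may be useful for matrices whose full RIP is hard to verify.

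\end{document}
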